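\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\title{A spectral proof of the Hell--Nešetřil dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hell and Nešetřil proved that $H$-colouring is NP-complete for every finite graph $H$ that is loopless and not bipartite, and is in P for all other finite graphs. We give a short proof based on the least eigenvalue of a weighted graph. An extremal choice produces a subgraph $K$ of $H$, and hardness follows by a single reduction from 1-in-3-SAT that replaces each clause with a copy of $K^3$. The proof needs only the spectral theorem for symmetric matrices and one use of compactness. It uses no cores, no universal algebra, and no algebraic topology.
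\end{abstract}

\maketitle

\section{Introduction}

For a fixed finite graph $H$, the \emph{$H$-colouring problem} asks whether an input graph has a homomorphism to $H$. When $H$ is the complete graph $K_k$, this is ordinary $k$-colouring. Hell and Nešetřil \cite{HellN90} determined the complexity of the problem for every $H$.

\begin{theorem}[Hell--Nešetřil] \label{thm:main}
  Let $H$ be a finite graph. Then $H$-colouring is NP-complete if $H$ is loopless and non-bipartite, and it is in P otherwise.
\end{theorem}

This result was a main piece of evidence for the dichotomy conjecture of Feder and Vardi \cite{FederV98} on constraint satisfaction problems (CSPs), now a theorem of Bulatov \cite{Bulatov17} and Zhuk \cite{Zhuk20}. It has been reproved with algebraic, analytic and, by Meyer and Opršal \cite{MeyerO25}, topological methods.

In this paper we prove it with elementary linear algebra. The only result from complexity theory that we assume is the NP-completeness of 1-in-3-SAT. One reduction handles all the hard graphs, with no case analysis and no induction.

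\subsubsection*{A sketch of the proof}

Put positive weights on the edges of a connected subgraph $K$ of $H$, and consider the least eigenvalue of the random walk on $K$. Let $\lambda$ be the largest value that this eigenvalue can have. Since $H$ has no loop, $\lambda<0$, and since $H$ has an odd cycle, $\lambda>-1$. Among the weighted subgraphs attaining $\lambda$, choose $K$ so that the least number $m$ of distinct values taken by a $\lambda$-eigenfunction is as large as possible.

Because $-1<\lambda<0$, the power $K^n$ also has least eigenvalue $\lambda$, and its $\lambda$-eigenfunctions are sums $f_1(x_1)+\dots+f_n(x_n)$ of $\lambda$-eigenfunctions of $K$, where summands may be zero. Now take a homomorphism $h\colon K^n\to H$ and push the weights forward to its image. This cannot decrease the least eigenvalue, so the image attains $\lambda$ too. By the choice of $K$, the image has a $\lambda$-eigenfunction $f$ with at most $m$ values. Then $f\circ h$ is a sum as above. But two non-zero summands would produce more than $m$ values, so $f\circ h$ depends on exactly one coordinate.

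Thus a homomorphism $K^3\to H$ selects one of three coordinates, just as a solution of 1-in-3-SAT selects one of the three variables of a clause. Gluing together copies of $K^3$, one for each clause, gives the reduction.

\subsubsection*{Other proofs of the dichotomy, and related work}

The original proof \cite{HellN90} is a long combinatorial analysis of a minimal counterexample. Most later proofs have two parts. The first is the criterion of Bulatov, Jeavons, and Krokhin \cite{BulatovJK05}, by which a core with no Taylor polymorphism has an NP-complete CSP. The second shows that a non-bipartite graph with a Taylor polymorphism has a loop.

Bulatov \cite{Bulatov05} proved the second part by reducing to graphs in which every edge lies in exactly one triangle and analysing images of powers of $K_3$; see also Siggers \cite{Siggers10} and the exposition by Bodirsky \cite{Bodirsky26}. Olšák finds a loop in the presence of a large clique \cite[Theorem~4.1]{Olsak18}, and passes to triangles and then to odd cycles by a chain of gadget constructions \cite{Olsak17}. Barto and Kozik \cite{BartoK12} obtain the loop from their theorem on cyclic terms. Meyer and Opršal \cite{MeyerO25} show that the components of a homomorphism complex are contractible and apply the Lefschetz fixed-point theorem. The proof nearest in spirit to ours is that of Kun and Szegedy \cite{KunS16}, which rests on the theorem of Dinur, Friedgut, and Regev \cite{DinurFR08} that independent sets in graph powers are almost contained in juntas. A further shortened proof was given by Božin and Lazarević \cite{BozinL23}. Our argument needs neither of the two parts above, and it yields the second as a by-product (Corollary~\ref{cor:taylor}).

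Several of our ingredients are known. The least eigenvalue has been an obstruction to colouring since Hoffman \cite{Hoffman70}. Our closest model is the work of Alon, Dinur, Friedgut, and Sudakov \cite{AlonDFS04} on maximum independent sets in powers of cliques and of other graphs meeting Hoffman's bound. It uses the description of the least eigenspace of a power (Lemma~\ref{lem:power}), and the fact that a two-valued sum of one-variable functions depends on one coordinate. Optimising the weights is dual to optimal vector colouring \cite{KargerMS98}; indeed, $1-1/\lambda$ is the vector chromatic number of $H$, although we do not use this. Godsil, Roberson, Rooney, Šámal, and Varvitsiotis \cite{GodsilRRSV} use this duality to study optimal vector colourings of products. Finally, gluing powers of a template is the standard long-code gadget; see \cite{BartoBKO21}. To our knowledge, the new step is to maximise first $\lambda$ and then $m$, which makes the eigenspace argument apply to an arbitrary loopless non-bipartite graph.

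\section{Preliminaries}

Everything in this section is standard. We include proofs of the two lemmas.

\subsection{Graphs and 1-in-3-SAT}

A \emph{graph} $G$ is a finite set $V(G)$ with a symmetric relation $E(G)\subseteq V(G)^2$, so edges are ordered pairs. A \emph{loop} is an edge $(x,x)$. A \emph{homomorphism} $G\to H$ is a map $V(G)\to V(H)$ that sends edges to edges. Subgraphs need not be induced. The \emph{power} $K^n$ has vertex set $V(K)^n$, and $(x,y)$ is an edge of $K^n$ if $(x_i,y_i)\in E(K)$ for every $i$. Its \emph{diagonal} consists of the vertices $(a,\dots,a)$.

We reduce from \emph{1-in-3-SAT} without negations.

\begin{theorem}[Schaefer \cite{Schaefer78}; see {\cite[Problem LO4]{GareyJ79}}] \label{thm:schaefer}
  The following problem is NP-complete. Given a finite set of variables and a non-empty family of three-element sets of variables, called clauses, decide whether some set $T$ of variables meets every clause in exactly one element.
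\end{theorem}

\subsection{Weighted graphs and their eigenvalues}

A \emph{weighted graph} is a non-empty graph $K$ without isolated vertices, with a real weight $w(x,y)=w(y,x)>0$ on each edge. Set $w(x,y)=0$ on non-edges and $d(x)=\sum_y w(x,y)$. On functions $V(K)\to\R$, define the random walk operator $M=M_K$ and an inner product by
\[
  (Mf)(x)=\frac1{d(x)}\sum_y w(x,y)f(y),
  \qquad
  \ip fg=\sum_x d(x)f(x)g(x).
\]
Since $\ip f{Mg}=\sum_{x,y}w(x,y)f(x)g(y)$ is symmetric in $f$ and $g$, the operator $M$ has an orthonormal eigenbasis. We speak of the eigenvalues and eigenfunctions of $K$, eigenfunctions being non-zero, and write $\lambda(K)$ for the least eigenvalue. For $\lambda\in\R$, let
\begin{equation} \label{eq:form}
  Q^\lambda_K(f)=\ip f{Mf-\lambda f}
  =\sum_{(x,y)\in E(K)} w(x,y)\,f(x)\bigl(f(y)-\lambda f(x)\bigr).
\end{equation}

\begin{lemma} \label{lem:basic}
  Let $K$ be a weighted graph.
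  \begin{enumerate}
    \item[(a)] All eigenvalues lie in $[-1,1]$. We have $Mf=f$ if and only if $f$ is constant on each component, and $-1$ is an eigenvalue if and only if some component is bipartite.
    \item[(b)] If $K$ is loopless, then $\lambda(K)<0$.
    \item[(c)] We have $\lambda(K)\ge\lambda$ if and only if $Q^\lambda_K(f)\ge0$ for all $f$. In that case, $Q^\lambda_K(f)=0$ if and only if $Mf=\lambda f$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The identity $2\ip f{f\pm Mf}=\sum_{x,y}w(x,y)(f(x)\pm f(y))^2$ shows that $I\pm M$ is positive semidefinite, and that its kernel consists of the functions with $f(y)=\mp f(x)$ on every edge. This gives (a). If $K$ is loopless, then $M$ has trace $0$ and has $1$ as an eigenvalue, which gives (b). For (c), expand $f$ in an orthonormal eigenbasis.
\end{proof}

\subsection{Powers of weighted graphs}

We give the edge $(x,y)$ of $K^n$ the weight $\prod_i w(x_i,y_i)$. Then $M_{K^n}$ is the $n$-th tensor power of $M_K$.

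\begin{lemma} \label{lem:power}
  Let $K$ be a connected weighted graph whose least eigenvalue $\lambda$ satisfies $-1<\lambda<0$, and let $n\ge1$. Then $K^n$ is connected, $\lambda(K^n)=\lambda$, and every $F$ with $M_{K^n}F=\lambda F$ has the form
  \[
    F(x_1,\dots,x_n)=f_1(x_1)+\dots+f_n(x_n),
    \qquad\text{where } M_Kf_i=\lambda f_i \text{ for all } i.
  \]
\end{lemma}

\begin{proof}
  Fix an eigenbasis of $K$. By Lemma~\ref{lem:basic}(a), one of its members is constant and has eigenvalue $1$, and the others have eigenvalues in $[\lambda,1)\subseteq(-1,1)$. The products $e_1(x_1)\cdots e_n(x_n)$ of basis members form an eigenbasis of $K^n$, with the corresponding products $\alpha_1\cdots\alpha_n$ as eigenvalues.

  Such a product equals $1$ only if all its factors do. So $1$ is a simple eigenvalue, and $K^n$ is connected. If the product is negative, then some $\alpha_i$ is negative and the product of the other factors lies in $(0,1]$. Hence $\alpha_1\cdots\alpha_n\ge\alpha_i\ge\lambda$. Equality holds throughout exactly when $\alpha_i=\lambda$ and all other factors equal $1$, that is, when $e_i$ is a $\lambda$-eigenfunction and all other $e_j$ are constant.
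\end{proof}

\section{Extremal subgraphs and their powers}

Throughout this section, $H$ is a loopless non-bipartite graph. Our aim is the following statement.

\begin{theorem} \label{thm:key}
  There is a subgraph $K$ of $H$ with the following property. Let $n,r\ge1$, and let $h_1,\dots,h_r\colon K^n\to H$ be homomorphisms that agree on the diagonal. Then there are a function $f\colon V(H)\to\R$, a non-constant function $g\colon V(K)\to\R$, and coordinates $i_1,\dots,i_r$ such that
  \[
    f(h_j(x))=g(x_{i_j})
    \qquad\text{for all } j \text{ and all } x\in V(K)^n.
  \]
\end{theorem}

By a \emph{weighted subgraph} of $H$ we mean a weighted graph whose underlying graph is a subgraph of $H$.

\begin{lemma} \label{lem:max}
  The least eigenvalue of a weighted subgraph of $H$ has a maximum value $\lambda$. It is attained by a connected weighted subgraph, and $-1<\lambda<0$.
\end{lemma}

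\begin{proof}
  Scaling all weights does not change $M$. So the weighted subgraphs are described by the compact set $W$ of symmetric functions $w\colon E(H)\to[0,1]$ with sum $1$, where we discard edges of weight $0$ and then isolated vertices. By Lemma~\ref{lem:basic}(c), the subgraph described by $w$ has least eigenvalue at least $t$ if and only if
  \[
    \sum_{(x,y)\in E(H)} w(x,y)\,f(x)\bigl(f(y)-tf(x)\bigr)\ge0
    \qquad\text{for all } f\colon V(H)\to\R.
  \]
  These conditions define a non-empty closed set of pairs $(w,t)\in W\times[-1,1]$, on which $t$ attains a maximum $\lambda$. Every eigenvalue of a weighted graph is an eigenvalue of one of its components and conversely, so some component of a maximiser also attains $\lambda$. Finally, $\lambda<0$ by Lemma~\ref{lem:basic}(b), and $\lambda>-1$ by Lemma~\ref{lem:basic}(a) applied to an odd cycle of $H$.
\end{proof}

We fix this $\lambda$ and write $Q_K$ for $Q_K^\lambda$.

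\begin{definition}
  A weighted subgraph $K$ of $H$ is \emph{extremal} if it is connected and $\lambda(K)=\lambda$. For such $K$, let $m(K)$ be the least number of distinct values taken by a $\lambda$-eigenfunction of $K$.
\end{definition}

Since $\lambda\ne1$, no $\lambda$-eigenfunction is constant. Hence $2\le m(K)\le|V(H)|$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
  Choose an extremal $K$ for which $m=m(K)$ is as large as possible, and let $h_1,\dots,h_r$ be as in the statement.

  Let $L$ be the subgraph of $H$ formed by the images of the vertices and edges of $K^n$ under all the $h_j$. It is connected, because $K^n$ is connected by Lemma~\ref{lem:power} and the $h_j$ agree on the diagonal. Give each edge of $L$ the total weight of the edges of $K^n$ that map to it, summed over all $j$. By \eqref{eq:form}, every $f\colon V(L)\to\R$ satisfies
  \begin{equation} \label{eq:push}
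    Q_L(f)=\sum_{j=1}^r Q_{K^n}(f\circ h_j).
  \end{equation}
  Each summand is non-negative, since $\lambda(K^n)=\lambda$. Thus $\lambda(L)\ge\lambda$ by Lemma~\ref{lem:basic}(c), and $L$ is extremal by the maximality of $\lambda$. By the maximality of $m$, it has a $\lambda$-eigenfunction $f$ with at most $m$ values.

  For this $f$ the left side of \eqref{eq:push} is zero, and hence so is each summand. Fix $j$ and put $F=f\circ h_j$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:power},
  \[
    F(x)=f_1(x_1)+\dots+f_n(x_n),
  \]
  where each $f_i$ is either zero or a $\lambda$-eigenfunction of $K$.

  We claim that at most one $f_i$ is non-zero. Suppose that, say, $f_1$ and $f_2$ both are non-zero. Then each takes at least $m\ge2$ values. Fix $x_3,\dots,x_n$. If $x_2$ maximises $f_2$ and $x_1$ varies, then $F$ takes at least $m$ values. If $x_1$ minimises $f_1$ and $x_2$ minimises $f_2$, then $F$ takes a value smaller than all of these. So $F=f\circ h_j$ takes more than $m$ values, contrary to the choice of $f$.

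  Therefore $f(h_j(x))=g_j(x_{i_j})$ for some coordinate $i_j$ and some function $g_j$. As $g_j(a)=f(h_j(a,\dots,a))$, all the $g_j$ are the same function $g$. Every value of the non-constant function $f$ is a value of $g$, so $g$ is non-constant. To finish, extend $f$ arbitrarily to $V(H)$.
\end{proof}

\section{Proof of the Hell--Nešetřil theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $H$ has a loop, then every graph maps to $H$. If $H$ is bipartite and has an edge, then exactly the bipartite graphs map to $H$. If $H$ has no edge, then exactly the edgeless graphs map to $H$, or only the empty graph if $H$ is empty. These problems are in P.

  Let $H$ be loopless and non-bipartite. Clearly $H$-colouring is in NP. We reduce 1-in-3-SAT to it, using the fixed unweighted graph $K$ from Theorem~\ref{thm:key}.

  \smallskip\noindent\emph{The construction.}
  For each clause $C$, take a copy $K^C$ of $K^3$ whose coordinates are indexed by the three variables in $C$. For $u\in C$ and distinct $a,b\in V(K)$, let $[u;a,b]_C$ be the vertex of $K^C$ with $a$ in coordinate $u$ and $b$ in the other two coordinates. Form a graph $G$ from the disjoint union of these copies as follows.
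  \begin{itemize}
    \item For each $a$, identify the vertices $(a,a,a)$ of all the copies.
    \item For each variable $u$ and all distinct $a,b$, identify the vertices $[u;a,b]_C$ for all clauses $C$ containing $u$. Call the resulting vertex $[u;a,b]$.
  \end{itemize}
  No two vertices of the same copy are identified, so $G$ is loopless. It can be built in polynomial time.

  \smallskip\noindent\emph{Completeness.}
  Suppose that $T$ meets each clause in exactly one variable. Map $K^C$ to $K$ by projecting onto the coordinate in $T\cap C$. This homomorphism sends $(a,a,a)$ to $a$. It sends $[u;a,b]_C$ to $a$ if $u\in T$, and to $b$ otherwise. These values do not depend on $C$, so the projections combine into a homomorphism $G\to K\subseteq H$.

  \smallskip\noindent\emph{Soundness.}
  Suppose that $h\colon G\to H$ is a homomorphism. Its restrictions to the copies $K^C$ agree on the diagonal. Theorem~\ref{thm:key} gives a function $f$, a non-constant function $g$, and a variable $u_C\in C$ for each clause $C$, such that $f(h(x))=g(x_{u_C})$ for all vertices $x$ of $K^C$. Pick $a,b$ with $g(a)\ne g(b)$. For every clause $C$ and every $u\in C$,
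  \[
    f\bigl(h([u;a,b])\bigr)=
    \begin{cases}
      g(a) & \text{if } u=u_C,\\
      g(b) & \text{if } u\ne u_C.
    \end{cases}
  \]
  Hence the set $T=\{u : f(h([u;a,b]))=g(a)\}$ meets each clause $C$ exactly in $u_C$.

  \smallskip
  By Theorem~\ref{thm:schaefer}, $H$-colouring is NP-hard.
\end{proof}

\section{Conclusion}

Although the proof avoids universal algebra, it also gives the algebraic form of the dichotomy, which is due to Bulatov \cite{Bulatov05}. A \emph{Taylor polymorphism} of $H$ is a homomorphism $t\colon H^n\to H$ that satisfies, for each coordinate $i$, an identity $t(z_1,\dots,z_n)=t(z_1',\dots,z_n')$ in two variables $x,y$, with $z_i=x$ and $z_i'=y$. It is usually also required to be idempotent, which we do not need.

\begin{corollary} \label{cor:taylor}
  A loopless non-bipartite graph has no Taylor polymorphism.
\end{corollary}

\begin{proof}
  Suppose that $t$ is one, and apply Theorem~\ref{thm:key} with $r=1$ to its restriction to $K^n$. We get $f(t(x_1,\dots,x_n))=g(x_i)$ on $K^n$, for some $i$ and some non-constant $g$. The $i$-th identity then gives $g(x)=g(y)$ for all $x,y\in V(K)$, a contradiction.
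\end{proof}

The argument relies on the symmetry of the edge relation, which makes the random walk self-adjoint. Barto, Kozik, and Niven \cite{BartoKN09} extended the dichotomy to digraphs without sources and sinks. It would be interesting to know whether an extremal choice of weights, perhaps with singular values in place of eigenvalues, gives a similarly short proof of their theorem.

\end{document}
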